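\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,tikz}
\usepackage[hmargin=1.3in,vmargin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\MCG}{Mod^\pm}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Comm}{Comm}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}[1]{\medskip\noindent\textbf{#1}}

\title[Normal subgroups and triples of curves]{Normal subgroups of mapping class groups and triples of homologous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brendle and Margalit proved that a normal subgroup of the extended mapping class group of a closed surface that contains an element of small support has the extended mapping class group as both its automorphism group and its abstract commensurator. We give a short proof of their theorem, with the same genus bound and including subgroups that are normal only in the orientation-preserving group. An isomorphism between finite-index subgroups acts on a poset of subsurfaces. We show that this poset detects the ways of cutting the surface into three pieces along three homologous curves, and we read off the nonseparating curves from these decompositions. The only rigidity theorem we use is the one for the complex of nonseparating curves.
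\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be the closed oriented surface of genus $g$. The isotopy classes of its homeomorphisms form the extended mapping class group $\MCG(S_g)$, and the orientation-preserving classes form the mapping class group $\Mod(S_g)$.

\p{Normal subgroups.} Brendle and Margalit \cite{BM} showed that a normal subgroup of either group has no unexpected symmetries, provided that one of its nontrivial elements is supported in less than a third of the surface. We give a short proof of their result, which is Theorem~\ref{main} below. No statement from \cite{BM} is assumed.

\p{Posets of regions.} The original proof passes through a complex of regions, a complex of dividing sets, and a sequence of complexes of separating curves, the last handled by induction on genus. We replace all of these by one poset and one configuration in it: three homologous curves that cut $S_g$ into three pieces of genus at least $k$. Such curves exist exactly when $g\geq 3k+1$, which is the bound in the theorem.

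\p{Ivanov's metaconjecture.} Ivanov \cite{Iv97} computed the abstract commensurator of $\Mod(S_g)$ by determining the automorphisms of the complex of curves. He later proposed that the same answer, and a reduction to the same theorem, should be available for any rich enough object built from a surface \cite{Iv06}. Theorem~\ref{main} confirms this for a large class of groups. Our reduction is to Irmak's version of Ivanov's theorem for nonseparating curves \cite{Irmak}.

\subsection{Results on normal subgroups}
We first recall the terms in the statement.

\p{Small components.} An element of $\Mod(S_g)$ is \emph{pure} if it is a product of partial pseudo-Anosov maps and powers of Dehn twists with disjoint supports. The factors are its \emph{components}. For a nontrivial pure $f$, let $\hat g(f)$ be the least $k$ for which there are compact connected subsurfaces $Q\subseteq Q^+$ with essential boundary such that:
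\begin{itemize}
\item $Q^+$ has genus $k$ and at most one boundary component, and
\item one component of $f$ has non-peripheral support in $Q$, while the supports of the others miss $Q$.
\end{itemize}
For a subgroup $N$ of $\MCG(S_g)$, let $\hat g(N)$ be the least value of $\hat g$ on the nontrivial pure elements of $N$. We will use only that $f$ preserves $Q$ and induces a mapping class of infinite order on its interior. Note that $\hat g(N)\geq 1$.

\p{Abstract commensurators.} The elements of the group $\Comm N$ are the isomorphisms between finite-index subgroups of $N$, two of them being identified when they coincide on a subgroup of finite index. There is an evident map $\Aut N\to\Comm N$. The maps below from mapping class groups to $\Aut N$ and $\Comm N$ are given by conjugation.

\begin{theorem}[Brendle--Margalit]\label{main}
Suppose that $N$ is normal in $\Mod(S_g)$ or in $\MCG(S_g)$, and that $g\geq 3\hat g(N)+1$.
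\begin{enumerate}
\item When $N$ is normal in $\MCG(S_g)$, both of the maps
\[ \MCG(S_g)\to\Aut N\to\Comm N \]
are isomorphisms.
\item Otherwise there is a natural map $\Comm N\to\MCG(S_g)$, and
\[ \Mod(S_g)\to\Aut N\to\Comm N\to\MCG(S_g) \]
is a factorization of the inclusion into injective maps, of which the first is an isomorphism. The last map identifies $\Comm N$ with $\Mod(S_g)$ or with $\MCG(S_g)$. In the former case the middle map is an isomorphism. In the latter case conjugation defines a map $\MCG(S_g)\to\Comm N$, and it is the inverse of the last map.
\end{enumerate}
\end{theorem}

Both parts are formal consequences of the following statement.

\begin{theorem}\label{conj}
For $N$ as in Theorem~\ref{main}, every isomorphism between finite-index subgroups of $N$ is the restriction of conjugation by a unique element of $\MCG(S_g)$.
\end{theorem}

\p{Prior results.} Earlier cases include the mapping class group itself \cite{Iv97}, the Torelli group \cite{FI05,FI}, and the Johnson kernel \cite{BM04}. McLeay \cite{McLeay} carried the method of \cite{BM} over to punctured surfaces. We take two algebraic ideas from \cite[Section 6]{BM}: commutators produce elements of $N$ with prescribed connected support, and supports are best detected by centralizers of non-abelian subgroups. Brendle and Margalit trace the second idea to Hensel and Ivanov.

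\subsection{Results on posets of regions}
From now on we write $S=S_g$ and fix a hyperbolic metric on $S$.

\p{Regions.} A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a possibly empty union of disjoint curves. A \emph{region} is a component of the complement of a multicurve, so regions are open sets. A compact connected subsurface with essential boundary and negative Euler characteristic straightens to a unique region, and straightening respects inclusion and disjointness. In this way $\MCG(S)$ acts on regions.

A region $X$ is \emph{dividing} if some region $X^*$ is disjoint from $X$ and has the same boundary. Then $S=X\sqcup\partial X\sqcup X^*$.

\p{The poset.} Let $k\geq 1$. A set $\B$ of regions is \emph{$k$-admissible} if it is $\Mod(S)$-invariant, contains every region that contains one of its members, and contains a dividing region of genus $k$ with one boundary curve. Such a set contains all regions of genus at least $k$. We set
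\[ \PP=\{X \mid X \text{ is dividing and } X,X^*\in\B\}. \]
An \emph{automorphism} of $\PP$ is a bijection that preserves inclusion in both directions and commutes with $*$. Automorphisms also preserve disjointness, since $X$ misses $Y$ exactly when $X\subseteq Y^*$. The $\Mod(S)$-orbit of a dividing region is determined by its genus and its number of boundary curves, so all of $\MCG(S)$ acts on $\PP$.

\begin{theorem}\label{poset}
Suppose that $\B$ is $k$-admissible and $g\geq 3k+1$. Then the natural map $\MCG(S)\to\Aut\PP$ has a left inverse, that is, there is a homomorphism
\[ \rho:\Aut\PP\to\MCG(S) \]
with $\rho(F)=F$ for all $F\in\MCG(S)$.
\end{theorem}

A left inverse is all that Theorem~\ref{conj} requires, so we never have to examine the kernel of $\rho$. The general theorem on complexes of regions in \cite{BM} is neither used nor reproved here.

\p{Prior results.} The boundaries of the elements of $\PP$ are dividing sets in the sense of \cite[Section 4]{BM}, and chains in $\PP$ correspond to the linear simplices studied there. Triples of homologous curves appear in the work of Farb and Ivanov \cite{FI} as the marked triangles of the Torelli building, where they are part of the given structure. Our main new step, Lemma~\ref{triangles}, recovers them from the poset. Defining the image of a curve as the curve common to the images of two bounding pairs is a device used by Kida and Yamagata \cite{KY}; see also \cite{Kida}. We check that the definition is consistent by Putman's method \cite{Putman}.

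\subsection{Plan of the paper}
Section~\ref{sec:poset} proves Theorem~\ref{poset}. It is purely topological and does not involve $N$. Section~\ref{sec:normal} attaches an admissible set of regions to $N$ and shows that isomorphisms between finite-index subgroups act on the resulting poset. Theorems~\ref{conj} and~\ref{main} then follow. In outline, the proof is the sequence
\[ \Comm N\to\Aut\PP\to\Aut\NN(S)\cong\MCG(S), \]
where $\NN(S)$ is the graph whose vertices are the nonseparating curves and whose edges join disjoint curves.

\section{Posets of regions}\label{sec:poset}

Here we prove Theorem~\ref{poset}, whose hypotheses are in force throughout the section. We show first that $\PP$ detects Euler characteristic, then that it detects triples of homologous curves, and finally that it detects single nonseparating curves.

\subsection{Area}
The \emph{area} of a region $R$ is the positive integer $|R|=-\chi(R)$. If $R_1,\dots,R_n$ are disjoint regions inside a region $R$, then removing their closures from $R$ leaves a union of regions of total area $|R|-\sum|R_i|$. In particular the closures cover $R$ exactly when $\sum |R_i|=|R|$. Two disjoint regions are \emph{adjacent} if their closures meet, or equivalently if they share a boundary curve.

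\begin{lemma}\label{area}
Let $\phi\in\Aut\PP$.
\begin{enumerate}
\item If $A\subseteq B$ are elements of $\PP$, then $|\phi(B)|-|\phi(A)|=|B|-|A|$.
\item If $X,Y,Z\in\PP$ are pairwise disjoint, then $\phi$ preserves the area of each.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) we show that $|B|-|A|$ is the greatest length of a chain in $\PP$ from $A$ to $B$. A dividing region is the interior of its closure, so each strict inclusion in a chain raises the area by at least one.

To build a chain of this length, shrink $A$ and $B^*$ to disjoint compact cores, and let $W$ be the cobordism between the cores. Then $-\chi(W)=|B|-|A|$. Since $A^*$ and $B$ are connected, every component of $W$ meets both cores. So $W$ has a handle decomposition with only 1-handles, and there are $|B|-|A|$ of these. Attach them to the core of $A$ one at a time. Each stage is connected. So is its complement, which is obtained from the core of $B^*$ by attaching the remaining handles from the other side. Neither a stage nor its complement lies in a disk or an annulus, as each contains a core. The stages therefore straighten to dividing regions between $A$ and $B$. These belong to $\PP$ and form the required chain.

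For (2), apply (1) to $X\subseteq Y^*$. Since $|Y^*|-|X|=|S|-|X|-|Y|$, the sum $|X|+|Y|$ is preserved. The same holds for $|Y|+|Z|$ and $|Z|+|X|$, and these three sums determine the three areas.
\end{proof}

\subsection{Triangles}
Suppose that three pairwise disjoint dividing regions have closures that cover $S$. Then any two of them are adjacent, because the complement of the third is connected. We call such a triple a \emph{triangle} if each member has genus at least $k$ and exactly two boundary curves; see Figure~\ref{fig}.

The members of a triangle lie in $\PP$, and their genera add up to $g-1$. Any two members $X$ and $Y$ share exactly one curve. This curve is nonseparating, and we denote it by $X\wedge Y$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.85]
\draw (0,0) circle (2);
\draw (0,0) circle (.6);
\foreach \t in {30,150,270} {\draw[very thick] (\t:.6)--(\t:2);}
\foreach \t in {90,210,330} {\draw[fill=black!15] (\t:1.3) circle (.42);}
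\node at (90:1.3) {$X_0$};
\node at (52:1.35) {$P$};
\node at (90:2.3) {$X$};
\node at (210:2.35) {$Y$};
\node at (330:2.35) {$Z$};
\end{tikzpicture}
\caption{A triangle. Three parallel curves cut a torus into annuli, and each shaded disk is replaced by a surface of genus at least $k$ with one boundary component.}
\label{fig}
\end{figure}

\begin{lemma}\label{triangles}
An automorphism of $\PP$ takes each triangle to a triangle and preserves the genus of each member.
\end{lemma}

\begin{proof}
Let $\{X,Y,Z\}$ be a triangle, and use primes to denote images under an automorphism $\phi$. The regions $X',Y',Z'$ are pairwise disjoint, and by Lemma~\ref{area}(2) they have the same areas as $X,Y,Z$. So their closures cover $S$, and any two of them are adjacent. In particular each has at least two boundary curves. By symmetry it is enough to show that $X'$ has at most two, for then its area determines its genus.

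Choose a dividing region $X_0\subseteq X$ with one boundary curve and the same genus as $X$, as in Figure~\ref{fig}. Then $X_0\in\PP$, we have $|X_0|=|X|-1$, and $X_0$ is adjacent to neither $Y$ nor $Z$. By Lemma~\ref{area}(1) we have $|X_0'|=|X'|-1=|X_0|$. Hence
\[ P'=X'\setminus\overline{X_0'} \]
is a single region of area one, and so it has at most three boundary curves. The closures of the four regions $X_0',P',Y',Z'$ cover $S$.

We claim that $X_0'$ is adjacent to neither $Y'$ nor $Z'$. Suppose otherwise, and consider the bipartite graph of adjacencies between $\{X_0',P'\}$ and $\{Y',Z'\}$. The vertex $X_0'$ is not isolated, by assumption. The vertex $P'$ is not isolated, because $(X_0')^*$ is connected. The vertices $Y'$ and $Z'$ are not isolated, because they are adjacent to $X'$. A bipartite graph on two plus two vertices with no isolated vertex has a perfect matching. After possibly exchanging the names of $Y$ and $Z$, we conclude that $X_0'$ is adjacent to $Y'$ and that $P'$ is adjacent to $Z'$.

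Glue $X_0'$ to $Y'$ along their common curves, and glue $P'$ to $Z'$ likewise. The results are connected, so they are complementary dividing regions $U'$ and $(U')^*$. They contain $Y'$ and $Z'$, respectively, so $U'\in\PP$. The region $U=\phi^{-1}(U')$ contains $X_0$ and $Y$, and Lemma~\ref{area}(1) gives
\[ |U|-|Y|=|U'|-|Y'|=|X_0'|=|X_0|. \]
Thus $U$ is covered by the closures of $X_0$ and $Y$. These closures are disjoint and $U$ is connected, a contradiction. The claim is proved.

By the claim, every boundary curve of $X'$ is a boundary curve of $P'$. As $X'$ is connected, $P'$ has a further boundary curve inside $X'$, shared with $X_0'$. So $X'$ has at most two boundary curves.
\end{proof}

\subsection{From triangles to curves}
A \emph{frame} for a nonseparating curve $c$ is an unordered pair $\{X,Y\}$ of members of a triangle, both of genus $k$, with $X\wedge Y=c$. Since $g-1\geq 3k$, every nonseparating curve has a frame. More precisely, if $X$ is a dividing region of genus $k$ with two boundary curves, one of which is $c$, then $X$ belongs to a frame for $c$. By Lemma~\ref{triangles}, automorphisms of $\PP$ take frames to frames. We must show that two frames for one curve are taken to two frames for one curve.

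\begin{lemma}\label{pivot}
Let $\{X_1,Y\}$ and $\{X_2,Y\}$ be frames. If there is a $U\in\PP$ with $X_1\cup X_2\subseteq U\subsetneq Y^*$, then $X_1\wedge Y=X_2\wedge Y$.
\end{lemma}

\begin{proof}
Otherwise both boundary curves of $Y$ lie in $\partial U$. Then $Y$ is a component of the connected set $U^*$, and so $U=Y^*$.
\end{proof}

We will also use the Humphries generators for a surface with two boundary components, in the following form.

\begin{fact}\label{gens}
Let $\Sigma$ be obtained by gluing two-holed tori $\Sigma_1,\dots,\Sigma_n$ end to end, where $n\geq 2$. There are simple closed curves $a_1,\dots,a_{n-1}$, with $a_i$ the union of a nonseparating arc in $\Sigma_i$ and a nonseparating arc in $\Sigma_{i+1}$, such that $\Mod(\Sigma)$ is generated by the Dehn twists $T_{a_i}$ together with Dehn twists supported in the individual $\Sigma_i$.
\end{fact}

This is \cite[Proposition 2.10(i)]{LP} for two boundary components and no punctures. Our $a_i$ is the curve called $b_{2i}$ there, and each remaining generator lies in one of the tori.

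\begin{lemma}\label{welldefined}
Let $\phi\in\Aut\PP$ and let $c$ be a nonseparating curve. Then $\phi(X)\wedge\phi(Y)$ is the same curve for all frames $\{X,Y\}$ for $c$.
\end{lemma}

\begin{proof}
Cut $S$ along $c$ and identify the result with the surface $\Sigma$ of Fact~\ref{gens}, where $n=g-1\geq 3k$. Let $X$ consist of the first $k$ tori and $Y$ of the last $k$. By the classification of surfaces, $\Mod(\Sigma)$ acts transitively on the frames for $c$. So it suffices to show that every $s\in\Mod(\Sigma)$ satisfies
\begin{equation}\label{eq}
\psi(sX)\wedge\psi(sY)=\psi(X)\wedge\psi(Y)\quad\text{for all }\psi\in\Aut\PP.
\end{equation}
Since $\psi$ is arbitrary, the elements $s$ satisfying \eqref{eq} form a subgroup, and we need only check the generators. All of them preserve $X$ and $Y$ except for $T_{a_k}$ and $T_{a_{n-k}}$. These two cases are symmetric, so let $s=T_{a_k}$.

The torus $\Sigma_{k+1}$ is not part of $Y$, so $sY=Y$. Let $U$ be the region obtained by straightening a regular neighborhood of $X\cup a_k$. It arises from $X$ by adding a band along a nonseparating arc of $\Sigma_{k+1}$, so its complement is connected and contains $Y$. Thus $U\in\PP$. We have $U\subsetneq Y^*$ because $|U|=|X|+1<|Y^*|$. As $s$ is supported in $U$, both $X$ and $sX$ lie in $U$. All of these inclusions are preserved by $\psi$. So Lemma~\ref{pivot} applies to the frames $\{\psi(X),\psi(Y)\}$ and $\{\psi(sX),\psi(Y)\}$, and it gives \eqref{eq}.
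\end{proof}

\p{Finishing the proof.} The last ingredient is Irmak's theorem \cite{Irmak}: for $g\geq 3$ the natural map $\MCG(S)\to\Aut\NN(S)$ is an isomorphism.

\begin{proof}[Proof of Theorem~\ref{poset}]
For $\phi\in\Aut\PP$ and a nonseparating curve $c$, set
\[ \hat\phi(c)=\phi(X)\wedge\phi(Y), \]
where $\{X,Y\}$ is any frame for $c$. This is well defined by Lemma~\ref{welldefined}. Since $\{\phi(X),\phi(Y)\}$ is a frame for $\hat\phi(c)$, we have $\widehat{\psi\phi}=\hat\psi\hat\phi$. So $\Aut\PP$ acts on the set of nonseparating curves, and elements of $\MCG(S)$ act in the usual way. By Irmak's theorem it remains only to show that the action preserves disjointness.

Let $c_1$ and $c_2$ be disjoint nonseparating curves. Their complement is either one region of genus $g-2\geq 2k$, or two regions, each bordered by both curves, with total genus $g-1\geq 3k$. In the second case, either one region has genus at least $2k$ or both have genus at least $k$. In every case we can allot $k$ handles to each curve: there are disjoint dividing regions $X_1$ and $X_2$, each of genus $k$ with two boundary curves, such that $c_i\subseteq\partial X_i$. The region $X_i$ belongs to a frame for $c_i$, so $\hat\phi(c_i)\subseteq\partial\phi(X_i)$. Since $\phi(X_1)$ and $\phi(X_2)$ are disjoint, their boundaries do not cross. Hence the distinct curves $\hat\phi(c_1)$ and $\hat\phi(c_2)$ are disjoint.
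\end{proof}

\section{Normal subgroups}\label{sec:normal}

We now deduce Theorems~\ref{conj} and~\ref{main} from Theorem~\ref{poset}. The idea is to record an element of $\PP$ by the subgroup supported in it, and to recognize these subgroups through their centralizers.

\subsection{The level three subgroup}
Let $\Gamma$ be the kernel of the action of $\Mod(S)$ on $H_1(S;\Z/3)$. It is normal and of finite index in $\MCG(S)$.

We regard a region $R$ as a punctured surface, with mapping class group $\Mod(R)$, and we let $\PMod(R)$ be the subgroup fixing each puncture. If $f\in\Mod(S)$ preserves $R$, we write $f|R$ for the induced element of $\Mod(R)$. For $G\leq\Mod(S)$ we put
\begin{align*}
G_R&=\{f\in G \mid f \text{ has a representative with compact support in } R\},\\
G^R&=\{f\in G \mid f \text{ preserves } R \text{ and } f|R=1\}.
\end{align*}
Elements of $G_R$ commute with elements of $G^R$. We have $G_Q\leq G^R$ when $Q$ is disjoint from $R$, and $G^X=G_{X^*}$ when $X$ is dividing. Every element of $\PMod(R)$ is induced by a mapping class supported in $R$. A mapping class that is trivial on every component of the complement of a multicurve $m$ is a product of powers of twists about the curves of $m$ \cite[Proposition 3.20]{FM}.

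A subgroup of $\Mod(R)$ is \emph{large} if it contains two pseudo-Anosov elements with no invariant foliation in common. For instance $\PMod(R)$ is large whenever $R$ contains a curve. We need three standard facts from Nielsen--Thurston theory.

\begin{fact}[{\cite[Chapter 1]{Iv92}}]\label{pure}
If $f\in\Gamma$ preserves a multicurve $m$, then it preserves each curve of $m$ and each component $R$ of $S\setminus m$. Moreover $f|R$ lies in $\PMod(R)$ and is either trivial or of infinite order.
\end{fact}

\begin{fact}[\cite{BLM}]\label{crs}
Suppose that $f\in\Gamma$ preserves $R$ and that $f|R$ is pseudo-Anosov. Then no curve fixed by $f$ meets $R$. Also $R$ is a component of the complement of the canonical reduction system of $f$, a multicurve preserved by the centralizer of $f$.
\end{fact}

\begin{fact}[{\cite[Chapters 5 and 7]{Iv92}, \cite{MP}}]\label{large}
A subgroup of $\Mod(R)$ that preserves no nonempty multicurve in $R$ is finite, virtually infinite cyclic, or large. A large subgroup has finite centralizer, and its finite-index subgroups and infinite normal subgroups are large.
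\end{fact}

We say that $H\leq\Gamma$ is \emph{large on $R$} if $H$ preserves $R$ and $H|R$ is large. Such a group is not abelian.

\begin{lemma}\label{active}
Let $H\leq\Gamma$.
\begin{enumerate}
\item If $H$ is not abelian, then it is large on some region.
\item If $H$ is large on $R$, then its centralizer in $\Gamma$ lies in $\Gamma^R$.
\item If $H$ is large on $R$ and preserves a region $Q$, then $R\subseteq Q$ or $R\cap Q=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $m$ be a maximal multicurve preserved by $H$. For each component $R$ of $S\setminus m$, the group $H|R$ is torsion-free by Fact~\ref{pure}, and it preserves no nonempty multicurve in $R$. Suppose that none of these groups is large. Then each is cyclic by Fact~\ref{large}. Choose mapping classes $h_R$, supported in the regions $R$, that induce generators. The $h_R$ and the twists about the curves of $m$ generate an abelian group that contains $H$.

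For (2), let $f\in\Gamma$ centralize $H$. By Facts~\ref{crs} and~\ref{pure}, $f$ preserves $R$. Then $f|R$ has finite order by Fact~\ref{large}, so it is trivial by Fact~\ref{pure}.

For (3), the group $H$ fixes each curve of $\partial Q$ by Fact~\ref{pure}. So $\partial Q$ misses the connected set $R$ by Fact~\ref{crs}.
\end{proof}

\subsection{Big regions}
For the rest of the paper let $N$ be as in Theorem~\ref{main}. Set $k=\hat g(N)$ and $\Lambda=N\cap\Gamma$. The group $\Lambda$ has finite index in $N$ and is normal in $\Mod(S)$.

A region $R$ is \emph{big} if some $f\in\Lambda$ preserves $R$ and has $f|R\neq 1$. The next lemma is a form of the commutator trick of \cite[Section 6.2]{BM}. We write $C_G$ for centralizers in $G$.

\begin{lemma}\label{big}
Let $R$ be big and let $G$ have finite index in $\Lambda$. Then $G_R$ is large on $R$. Moreover $C_G(M)=G^R$ for every non-abelian normal subgroup $M$ of $G_R$, including $G_R$ itself.
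\end{lemma}

\begin{proof}
Choose $f\in\Lambda$ with $f|R\neq 1$. Since $f|R$ has infinite order, it moves some curve $a$ in $R$. The commutator
\[ f\,T_af^{-1}T_a^{-1}=T_{f(a)}T_a^{-1} \]
lies in $\Lambda$, is supported in $R$, and is nontrivial on $R$. So $\Lambda_R|R$ is an infinite normal subgroup of $\PMod(R)$. By Fact~\ref{large} it is large, and so is its finite-index subgroup $G_R|R$.

The kernel of $G_R\to\PMod(R)$ consists of products of twists about $\partial R$, so it is abelian. Hence $M|R$ is a nontrivial, and therefore infinite, normal subgroup of $G_R|R$. Thus $M$ is large on $R$, and Lemma~\ref{active}(2) gives $C_G(M)\leq G^R$. The opposite inclusion is clear.
\end{proof}

\begin{lemma}\label{admissible}
The set of big regions is $k$-admissible.
\end{lemma}

\begin{proof}
It is $\Mod(S)$-invariant because $\Lambda$ is normal. If $R$ is big and lies in a region $R^+$, then $\Lambda_R$ preserves $R^+$ and is nontrivial on it by Lemma~\ref{big}, so $R^+$ is big. Finally let $f\in N$ and $Q\subseteq Q^+$ be as in the definition of $\hat g(N)$, and straighten $Q$ and $Q^+$. Some positive power of $f$ lies in $\Lambda$, and this power is nontrivial on $Q$. So $Q$ is big, and hence so is $Q^+$, which has genus $k$ and one boundary curve.
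\end{proof}

Let $\PP$ be the poset associated to the set of big regions. For $X,Y\in\PP$ and $G$ of finite index in $\Lambda$ we have
\begin{equation}\label{order}
G_X\leq G_Y\iff X\subseteq Y.
\end{equation}
Indeed, if $G_X\leq G_Y$ then $G_X$ preserves $Y$. By Lemmas~\ref{big} and~\ref{active}(3), either $X\subseteq Y$ or $X$ misses $Y$. The latter is impossible, since $G_X$ would then be trivial on $X$. The converse is clear.

\subsection{Action on the poset}
The following proposition is the only place where an isomorphism of groups is converted into topology.

\begin{prop}\label{action}
Let $\alpha:G\to G'$ be an isomorphism between finite-index subgroups of $\Lambda$. There is a $\phi\in\Aut\PP$ with $\alpha(G_X)=G'_{\phi(X)}$ for all $X\in\PP$. It satisfies $\phi\,x\,\phi^{-1}=\alpha(x)$ in $\Aut\PP$ for all $x\in G$.
\end{prop}

\begin{proof}
Let $X\in\PP$, and set $H=\alpha(G_X)$ and $K=\alpha(G_{X^*})$. Apply Lemma~\ref{big} to $X$ and $X^*$ and transport the result by $\alpha$. We find that $H$ and $K$ are not abelian, and that
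\begin{itemize}
\item[$(\dagger)$] every non-abelian normal subgroup of $H$ has centralizer $K$ in $G'$, and every non-abelian normal subgroup of $K$ has centralizer $H$ in $G'$.
\end{itemize}
By Lemma~\ref{active}(1) there are regions $R$ and $Q$ such that $H$ is large on $R$ and $K$ is large on $Q$. Both regions are big. We will show that they are complementary dividing regions.

By Lemma~\ref{active}(2) the group $K$ is trivial on $R$. So it commutes with $G'_R$, and $G'_R\leq C_{G'}(K)=H$. This subgroup of $H$ is normal because $H$ preserves $R$, and it is not abelian because $R$ is big. Now $(\dagger)$ and Lemma~\ref{big} give the first of the following equalities, and the second is symmetric:
\[ K=C_{G'}(G'_R)=(G')^R,\qquad H=C_{G'}(G'_Q)=(G')^Q. \]

The group $K$ is large on $Q$ and trivial on $R$, so $Q$ misses $R$ by Lemma~\ref{active}(3). Let $Q^+$ be the component of $S\setminus\overline R$ that contains $Q$. It is big, so $G'_{Q^+}$ is large on $Q^+$. This group lies in $(G')^R=K$, so it preserves $Q$. Lemma~\ref{active}(3) now gives $Q^+=Q$, and therefore $\partial Q\subseteq\partial R$. By symmetry $\partial R\subseteq\partial Q$. Thus $R\in\PP$ and $Q=R^*$, and we have $H=G'_R$ and $K=G'_{R^*}$.

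By \eqref{order} the region $R$ is determined by $H$, and we set $\phi(X)=R$. We have just seen that $\phi$ commutes with $*$. It preserves inclusion by \eqref{order}, and the same construction for $\alpha^{-1}$ provides its inverse. Finally, for $x\in G$ we have
\[ G'_{\phi(xX)}=\alpha(xG_Xx^{-1})=\alpha(x)\,G'_{\phi(X)}\,\alpha(x)^{-1}=G'_{\alpha(x)\phi(X)}, \]
so $\phi(xX)=\alpha(x)\phi(X)$ by \eqref{order}.
\end{proof}

\subsection{Proofs of the theorems}
By Lemma~\ref{admissible} and the hypothesis $g\geq 3k+1$, Theorem~\ref{poset} applies to $\PP$. Let $\rho$ be the homomorphism it provides.

\begin{proof}[Proof of Theorem~\ref{conj}]
We first observe that a finite-index subgroup $G$ of $\Lambda$ has trivial centralizer in $\MCG(S)$. Indeed, if $F$ centralizes $G$, then $G_{F(X)}=FG_XF^{-1}=G_X$ for all $X\in\PP$. So $F$ acts trivially on $\PP$ by \eqref{order}, and $F=\rho(F)=1$. This gives the uniqueness statement.

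Now let $\alpha:G_1\to G_2$ be an isomorphism between finite-index subgroups of $N$, and set
\[ G=G_1\cap\Gamma\cap\alpha^{-1}(G_2\cap\Gamma). \]
Then $G$ is normal in $G_1$, and both $G$ and $\alpha(G)$ have finite index in $\Lambda$. Let $\phi$ be the automorphism of $\PP$ given by Proposition~\ref{action} for $\alpha|G$, and let $F=\rho(\phi)$. Applying $\rho$ to the relation $\phi\,x\,\phi^{-1}=\alpha(x)$ yields
\[ FxF^{-1}=\alpha(x)\quad\text{for all }x\in G. \]
For $y\in G_1$ and $x\in G$ we then have
\[ F\,yxy^{-1}F^{-1}=\alpha(yxy^{-1})=\alpha(y)\,FxF^{-1}\alpha(y)^{-1}. \]
So $y^{-1}F^{-1}\alpha(y)F$ centralizes $G$. It is therefore trivial, and $\alpha(y)=FyF^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L_0$ be the normalizer of $N$ in $\MCG(S)$. Let $L$ be the group of all $F\in\MCG(S)$ for which $N\cap FNF^{-1}$ has finite index in both $N$ and $FNF^{-1}$. Then
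\[ \Mod(S)\leq L_0\leq L\leq\MCG(S). \]
Conjugation defines homomorphisms $L_0\to\Aut N$ and $L\to\Comm N$. Both are surjective by the existence part of Theorem~\ref{conj} and injective by the uniqueness part. They identify the map $\Aut N\to\Comm N$ with the inclusion of $L_0$ in $L$.

If $N$ is normal in $\MCG(S)$, then $L_0=L=\MCG(S)$, which is statement (1). Otherwise $L_0=\Mod(S)$, since this subgroup has index two, and $L$ is $\Mod(S)$ or $\MCG(S)$. Define $\Comm N\to\MCG(S)$ to be the inverse of $L\to\Comm N$ followed by the inclusion of $L$. The sequence in statement (2) is then identified with the sequence of inclusions
\[ \Mod(S)=L_0\leq L\leq\MCG(S), \]
and all of its assertions follow.
\end{proof}

\end{document}
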